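\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The $\mu$-invariant of unramified towers]{The $\mu$-invariant of unramified towers\\ of curves in characteristic~$p$}
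\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve over an algebraically closed field of characteristic $p>0$. By results of Cais and of Cais and Lewis, the $a$-numbers and the Newton slopes in an \'etale $\ZZ_p$-tower over $X$ obey formulas of Iwasawa type. We express the $\mu$-invariant of such a tower through Raynaud's theta divisor. This gives an analogue of the Ferrero--Washington theorem: if the Jacobian of $X$ is simple, then the $a$-numbers of all \'etale cyclic $p$-covers of $X$ are bounded, and in every tower the slopes tend to $0$ and $1$. For a general curve of any genus and $p$-rank we compute the $a$-numbers at all levels and the slopes at all levels of degree greater than $8$, which answers a question of Cais and Lewis.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Iwasawa theory describes the growth of class groups in a $\ZZ_p$-extension by a few numerical invariants, and a basic problem is to decide when the leading one, $\mu$, is zero. For cyclotomic $\ZZ_p$-extensions of abelian number fields it vanishes by the theorem of Ferrero and Washington, cf.~\cite{FW}. For curves in characteristic~$p$ one may replace the class group by the $p$-divisible group of the Jacobian and ask about its $a$-number and its Newton polygon. Ramified towers have received much attention (see e.g. \cite{DWX}, \cite{BC}). In the unramified case, Cais and Ulmer treated covers of degree~$p$ in~\cite{CU}, Cais proved structure theorems and growth formulas in~\cite{Cais}, and Cais and Lewis found the shape of the Newton slopes in~\cite{CL}. These results show that the growth is regular, but they leave the constants in the formulas undetermined. The present article is concerned with those constants.\\

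Throughout, $k$ is an algebraically closed field of characteristic~$p$ and $X$ is a connected smooth projective curve over $k$ with Jacobian $J$, genus $g$ and $p$-rank $f$. We suppose that $1 \le f \le g-1$ and put $d := g - f$. (If $f=0$ there are no nontrivial \'etale $p$-group covers, and if $f = g$ all of them are ordinary.) An \emph{\'etale $\ZZ_p^r$-tower} is the sequence of covers $X_n \to X$ with groups $G_n := (\ZZ/p^n)^r$ defined by a surjection $\pi_1(X) \to \ZZ_p^r$, where $r \ge 1$. The \emph{$a$-number} $a(Y)$ of a curve $Y$ is the dimension of the kernel of Frobenius on $H^1(Y, \mc O_Y)$.

For $r = 1$ and $n \ge 1$, let $P_n$ be the Prym variety of $X_n \to X_{n-1}$ and put $e_n := p^{n-1}(p-1)$. The slopes $0$ and $1$ of $P_n$ both have multiplicity $e_n(f-1)$. The remaining slopes form a sequence
\[
	0 < \lambda_{n,1} \le \ldots \le \lambda_{n,d} \le 1 - \lambda_{n,d} \le \ldots \le 1 - \lambda_{n,1} < 1,
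\]
in which every term is counted $e_n$ times. By \cite[Corollary~1.3]{CL} there are rational numbers $\lambda_{\infty, i}$ and $b_i$ such that
\begin{equation} \label{eqn:cais_lewis}
	\lambda_{n,i} = \lambda_{\infty,i} + b_i/e_n \qquad \textrm{for } n \gg 0.
\end{equation}

Let $F : X \to X$ be the absolute Frobenius and let $B := F_* \mc O_X/\mc O_X$ be the bundle of locally exact differentials. Raynaud proved in \cite[Th\'eor\`eme~4.1.1]{Raynaud} that
\[
	\Theta := \{ L \in J(k) : H^0(X, B \otimes L) \neq 0 \}
\]
is a proper closed subset of $J$. An \'etale $\ZZ_p^r$-tower corresponds to an embedding $\bmu_{p^{\infty}}^r \to J$ (see Section~\ref{sec:abelian}). We call the smallest abelian subvariety $A \subset J$ containing its image the \emph{envelope} of the tower, and we put
\[
	\mu := \min \{ h^0(X, B \otimes L) : L \in A(k) \}.
\]
Thus $\mu = 0$ exactly when $A \not\subset \Theta$. Our first result identifies this number with the $\mu$-invariant.

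\begin{Theorem} \label{thm:mu}
	Let $(X_n)$ be an \'etale $\ZZ_p^r$-tower over $X$. Then
	\[
		a(X_n) = \mu \cdot p^{rn} + O(p^{(r-1)n}).
	\]
	If $r = 1$, there is an integer $\nu \ge 0$ with $a(X_n) = \mu \cdot p^n + \nu$ for $n \gg 0$, and:
	\begin{enumerate}[(1)]
		\item if $\mu = 0$, then $\lambda_{n,1} + \ldots + \lambda_{n,d} = \nu/e_n$ whenever $e_n > 2\nu$,
		\item if $\mu > 0$, then $\lambda_{n,1} + \ldots + \lambda_{n,d} \ge 1/2$ for every $n \ge 1$.
	\end{enumerate}
\end{Theorem}

In the notation of~\eqref{eqn:cais_lewis}, all the $\lambda_{\infty,i}$ vanish if and only if $A \not\subset \Theta$, and in that case $b_1 + \ldots + b_d = \nu$.

\begin{Corollary} \label{cor:FW}
	The following conditions are equivalent:
	\begin{enumerate}[(a)]
		\item the $a$-numbers of the connected \'etale cyclic $p$-covers of $X$ are bounded,
		\item $\lambda_{n,d} \to 0$ in every \'etale $\ZZ_p$-tower over $X$,
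		\item $\Theta$ contains no abelian subvariety of positive $p$-rank.
	\end{enumerate}
	In particular, they hold if $J$ is simple.
\end{Corollary}

Raynaud used $\Theta$ to study cyclic covers of degree prime to $p$, which correspond to torsion points of $J$. We restrict it instead to infinitesimal subgroups. The idea of proving $\mu = 0$ by restricting an algebraic function to a formal torus goes back to Sinnott's proof of the Ferrero--Washington theorem, cf.~\cite{Sinnott}. Some hypothesis on $X$ is needed, as the next example shows.

\begin{Example}
	Let $E$ be an ordinary elliptic curve, $\mc M$ a line bundle of degree one on $E$ and $\ell > p$ a prime. Let $X \to E$ be the cyclic cover of degree $\ell$ given by a section of $\mc M^{\ell}$ with simple zeros. Pulling back the \'etale $\ZZ_p$-tower $(E_n)$ over $E$, we obtain a tower over $X$ with
	\[
		H^1(X_n, \mc O_{X_n}) = \bigoplus_{i=0}^{\ell-1} H^1(E_n, \mc M^{-i}).
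	\]
	For $i \ge 1$ the $i$th summand has dimension $i p^n$. Frobenius maps the summand with $i = \ell - 1$ to the one with $i = \ell - p$. Hence $a(X_n) \ge (p-1)p^n$ and $\mu \ge p-1$.
\end{Example}

In \cite[Remark~1.4]{CL} Cais and Lewis raise the question of how the slopes behave in towers over a generic curve of genus $g$ and $p$-rank $f$. Let $\mc M_g^f$ denote the moduli stack of smooth curves with these invariants. The answer is the same for all of its components and for all towers.

\begin{Theorem} \label{thm:general}
	Every irreducible component $S$ of $\mc M_g^f$ has a dense open subset whose members $X$ have the following properties.
	\begin{enumerate}[(1)]
		\item In every \'etale $\ZZ_p$-tower over $X$ we have $a(X_n) = 2$ for all $n \ge 1$.
		\item In every \'etale $\ZZ_p$-tower over $X$ and for all $n$ with $e_n > 4$:
		\[
			(\lambda_{n,1}, \ldots, \lambda_{n,d}) =
			\begin{cases}
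				\left( \dfrac{2}{e_n} \right), & d = 1,\\[10pt]
				\left( \dfrac{1}{(d-1)e_n}, \ldots, \dfrac{1}{(d-1)e_n}, \dfrac{1}{e_n} \right), & d \ge 2.
			\end{cases}
		\]
		\item If $p$ is odd, then in every \'etale $\ZZ_p^r$-tower over $X$ and for all $n \ge 0$:
		\[
			a(X_n) = \dim_k k[T_1, \ldots, T_r]/(T_1^2 + \ldots + T_r^2, \, T_1^{p^n}, \ldots, T_r^{p^n}).
		\]
	\end{enumerate}
\end{Theorem}

The condition $e_n > 4$ excludes only $p^n \in \{2, 3, 4, 5, 8\}$. We do not compute the slopes at these levels, nor the individual numbers $\lambda_{\infty,i}$ for towers with $\mu > 0$.

\begin{Example}
	Let $p = 7$ and let $X$ be a general curve of genus $4$ and $p$-rank $1$. Then $P_1$ has dimension $18$ and slopes $\frac{1}{12}, \frac 16, \frac 56, \frac{11}{12}$, with multiplicities $12, 6, 6, 12$. If $X$ is general of genus $4$ and $p$-rank $2$, then its $\ZZ_7^2$-tower satisfies $a(X_n) = 2 \cdot 7^n - 1$, while $X_n$ has genus $3 \cdot 7^{2n} + 1$.
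\end{Example}

To prove Theorem~\ref{thm:general}, we degenerate $X$ to a curve of $p$-rank zero with $f$ pairs of points identified. To first order, Frobenius on a cover is then governed by the Laplacian of a Cayley graph. This works for non-abelian covers too. For a finite $p$-group $G$, let $m(G)$ be the least $m$ such that $G$ is generated by elements of order at most $m$.

\begin{Theorem} \label{thm:nonabelian}
	Let $X$ be the geometric generic curve of an irreducible component of $\mc M_g^f$. For every connected \'etale Galois cover $Y \to X$ whose group $G$ is a $p$-group:
	\[
		a(Y) \le 2 \cdot \# G/m(G).
	\]
	Moreover, $a(Y)/\# G \to 0$ along every \'etale Galois tower over $X$ whose group is a nontrivial torsion-free pro-$p$ group.
\end{Theorem}

Thus over a generic curve the $\mu$-invariant vanishes also for the torsion-free $p$-adic Lie towers considered in~\cite{Cais}.

\subsection*{Outline of the paper}
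Section~\ref{sec:prelim} collects facts on Frobenius and its first order variation. In Section~\ref{sec:abelian} we relate $a$-numbers in abelian towers to $\Theta$. Section~\ref{sec:slopes} deals with slopes and completes the proofs of Theorem~\ref{thm:mu} and Corollary~\ref{cor:FW}. In Section~\ref{sec:general} we deduce Theorems~\ref{thm:general} and~\ref{thm:nonabelian} from a statement about curves of $p$-rank zero (Proposition~\ref{prop:a_number_one}), whose proof occupies Section~\ref{sec:rank_zero}.

\section{Preliminaries} \label{sec:prelim}
Let $Y$ be a connected projective nodal curve over $k$, with sheaf of K\"ahler differentials $\Omega_Y$ and dualizing sheaf $\omega_Y$. The absolute Frobenius induces a $p$-linear endomorphism $F$ of $H^1(Y, \mc O_Y)$. This space is the direct sum of $H^1(Y, \FF_p) \otimes k$, on which $F$ is bijective, and of a subspace on which $F$ is nilpotent. We identify the latter with
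\[
	N(Y) := H^1(Y, \mc O_Y)/(H^1(Y, \FF_p) \otimes k).
\]
For smooth $Y$ we have
\begin{equation} \label{eqn:a_number}
	a(Y) = \dim_k \coker(F : N(Y) \to N(Y)) = h^0(Y, B_Y) = h^1(Y, B_Y),
\end{equation}
where $B_Y := F_*\mc O_Y/\mc O_Y$. The formation of $B_Y$ commutes with \'etale pullback. If $\mc C$ is the Cartier operator, then $(u, w) \mapsto \mc C(u \, dw)$ is a perfect pairing $B_Y \otimes B_Y \to \Omega_Y$ (cf. \cite[\S 4.1]{Raynaud}). We denote all Serre duality pairings by $\langle \cdot, \cdot \rangle$. The annihilator of $\im F$ in $H^0(Y, \Omega_Y)$ is the space $\ker \mc C$ of locally exact forms.

The maximal pro-$p$ quotient of $\pi_1(X)$ is free of rank $f$. A connected \'etale cover of $X$ with Galois group a $p$-group $G$ has $p$-rank $1 + \# G \cdot (f-1)$ (see~\cite[\S 1]{Crew} for both facts). The next lemma is known, cf. \cite[Theorem~B]{Cais}.

\begin{Lemma} \label{lem:free}
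	Let $\pi : Y \to X$ be a connected \'etale $G$-cover, where $G$ is a $p$-group. Then $N(Y)$ is a free $k[G]$-module of rank $d$. For $H \unlhd G$, the trace induces an $F$-equivariant isomorphism from the coinvariants $N(Y)_H$ to $N(Y/H)$.
\end{Lemma}
\begin{proof}
	The trace identifies $(\pi_* \mc O_Y)_H$ with the direct image of $\mc O_{Y/H}$ and commutes with $F$, as one sees \'etale locally. Since $H^1(X, -)$ is right exact on coherent sheaves, the second claim follows. By Nakayama's lemma $N(Y)$ is then generated by $d$ elements over $k[G]$. Its dimension is $d \cdot \# G$ by the formulas for the genus and the $p$-rank of $Y$, so it is free.
\end{proof}

Let $\ms Y$ be a flat projective family of geometrically connected nodal curves over a $k$-algebra $R$. Suppose that $\alpha \in H^1(\ms Y, \mc O_{\ms Y})$ satisfies $F\alpha = 0$. On an affine cover, represent $\alpha$ by a cocycle $(\alpha_{ij})$ and write $\alpha_{ij}^p = u_j - u_i$. The forms $du_i$ glue to a section
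\[
	s_{\alpha} \in H^0(\ms Y, \Omega_{\ms Y/R}),
\]
which is independent of the choices and compatible with pullback and base change. For a smooth curve over $k$, the map $\alpha \mapsto s_{\alpha}$ is a $p$-linear bijection $\ker F \to \ker \mc C$.

\begin{Lemma} \label{lem:at_least_two}
	If $a(X) = 1$ and $\pi : Y \to X$ is a connected \'etale $\ZZ/p$-cover, then $a(Y) \ge 2$.
\end{Lemma}
\begin{proof}
	Let $\gamma$ generate the Galois group. The kernel $\mc E$ of $(\gamma - 1)^2$ on $\pi_* \mc O_Y$ is an extension of $\mc O_X$ by $\mc O_X$, whose class $v \in H^1(X, \mc O_X)$ satisfies $Fv = v$. Let $\xi$ span $H^0(X, B)$. Represent it locally by functions $u$, and let $s$ be the global form $du$. Then
	\[
		\langle v \cup \xi, \xi \rangle = \langle v, \mc C(u \, du) \rangle.
	\]
	The form $\mc C(u\,du)$ equals $0$ for odd $p$ and $s$ for $p = 2$. In both cases it annihilates $v \in \im F$. Since $H^1(X, B)$ is dual to $k \xi$, we get $v \cup \xi = 0$. Therefore $a(Y) = h^0(B \otimes \pi_* \mc O_Y) \ge h^0(B \otimes \mc E) = 2$.
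\end{proof}

A deformation $Y_{\varepsilon}$ of a nodal curve $Y$ over $k[\varepsilon]/(\varepsilon^2)$ is classified by the class $\kappa \in \Ext^1(\Omega_Y, \mc O_Y) = H^0(Y, \Omega_Y \otimes \omega_Y)^{\vee}$ of the extension
\begin{equation} \label{eqn:conormal}
	0 \to \mc O_Y \, d\varepsilon \to \Omega_{Y_{\varepsilon}/k}|_Y \to \Omega_Y \to 0
\end{equation}
(cf. \cite[\S 1]{DM}). We need the classical relation between $\kappa$ and the variation of the Hasse--Witt matrix in a form valid for nodal curves. It holds up to a universal sign, which we absorb into $\kappa$.

\begin{Lemma} \label{lem:variation}
	Let $\alpha \in H^1(Y, \mc O_Y)$ satisfy $F \alpha = 0$, and let $\tilde\alpha \in H^1(Y_{\varepsilon}, \mc O_{Y_{\varepsilon}})$ lift $\alpha$. Then $F \tilde\alpha = \varepsilon \cdot (\kappa \cup s_{\alpha})$. Moreover, $\langle \kappa \cup s_{\alpha}, \eta \rangle = \langle \kappa, s_{\alpha} \otimes \eta \rangle$ for $\eta \in H^0(Y, \omega_Y)$.
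\end{Lemma}
\begin{proof}
	Represent $\tilde \alpha$ by a cocycle $(\tilde\alpha_{ij})$ and lift the functions $u_i$ to functions $\tilde u_i$ on $Y_{\varepsilon}$. Then $\tilde\alpha_{ij}^p - \tilde u_j + \tilde u_i = \varepsilon \delta_{ij}$ for a cocycle $(\delta_{ij})$ on $Y$, and $F \tilde\alpha = \varepsilon [\delta_{ij}]$. Differentiating gives $d\tilde u_i - d\tilde u_j = \delta_{ij} \, d\varepsilon$ in $\Omega_{Y_{\varepsilon}/k}|_Y$. The forms $d \tilde u_i$ lift $s_{\alpha}$, so up to sign $[\delta_{ij}]$ is the image of $s_{\alpha}$ under the connecting map of~\eqref{eqn:conormal}. The last claim is the compatibility of Serre duality with cup products.
\end{proof}

\section{$a$-numbers in abelian towers} \label{sec:abelian}
In this section we prove the assertions of Theorem~\ref{thm:mu} about $a$-numbers. Fix an \'etale $\ZZ_p^r$-tower $\pi_n : X_n \to X$ and write
\[
	\Lambda := \varprojlim k[G_n] = k[[T_1, \ldots, T_r]], \qquad k[G_n] = \Lambda/\mf a_n, \qquad \mf a_n := (T_1^{p^n}, \ldots, T_r^{p^n}).
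\]
The scheme $D_n := \Spec k[G_n] \cong \bmu_{p^n}^r$ is the Cartier dual of $G_n$. The sheaf $\pi_{n*} \mc O_{X_n}$ is an invertible module over $\mc O_X \otimes k[G_n]$, that is, a line bundle $\mc L_n$ on $X \times D_n$. It defines a morphism $\iota_n : D_n \to J$. This is the homomorphism which corresponds to $\pi_n$ under the isomorphism $H^1(X, G_n) \cong \Hom(D_n, J)$ (cf. \cite[Chapter~III, \S 4]{Milne}). It is injective, because $X_n$ is connected.

The trace identifies the restriction of $\mc L_{n+1}$ to $X \times D_n$ with $\mc L_n$. Hence the $\iota_n$ give a local homomorphism $\mc O_{J,0} \to \Lambda$ and so a morphism $\iota : \Spec \Lambda \to J$.

\begin{Lemma} \label{lem:envelope}
	The scheme-theoretic image of $\iota$ is the envelope $A$.
\end{Lemma}
\begin{proof}
	The image $A'$ is integral, and it is the smallest closed subscheme of $J$ containing all the $D_n$. So it suffices to show that $A'$ is a subgroup. The maps
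	\[
		\mc O_{A',0} \otimes_k \mc O_{A',0} \to \Lambda \otimes_k \Lambda \to \varprojlim (k[G_n] \otimes_k k[G_n])
	\]
	are injective. Thus no proper closed subscheme of $A' \times A'$ contains all the $D_n \times D_n$. The difference map $J \times J \to J$ sends $D_n \times D_n$ into $A'$. Therefore it sends $A' \times A'$ into $A'$.
\end{proof}

\begin{Proposition} \label{prop:iwasawa_module}
	There is a finitely generated $\Lambda$-module $Q$ of rank $\mu$ such that $a(X_n) = \dim_k Q/\mf a_n Q$ for all $n$. Consequently $a(X_n) = \mu p^{rn} + O(p^{(r-1)n})$. If $r = 1$, then $a(X_n) = \mu p^n + \nu$ for $n \gg 0$, where $\nu$ is the length of the torsion submodule of $Q$.
\end{Proposition}
\begin{proof}
	Let $\mc P$ be a Poincar\'e bundle on $X \times J$ and put $\mc Q := R^1 \mathrm{pr}_{J*}(B \otimes \mc P)$. The fibres of $\mathrm{pr}_J$ are curves, so $\mc Q$ commutes with arbitrary base change. Its fibre at $L$ has dimension $h^1(B \otimes L) = h^0(B \otimes L)$. By Lemma~\ref{lem:envelope}, the module $Q := \iota^* \mc Q$ has rank $\mu$. Moreover:
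	\[
		Q/\mf a_n Q \cong H^1(X \times D_n, B \otimes \mc L_n) = H^1(X, B \otimes \pi_{n*} \mc O_{X_n}) = H^1(X_n, B_{X_n}).
	\]
	By~\eqref{eqn:a_number}, this space has dimension $a(X_n)$.

	There are homomorphisms $\Lambda^{\mu} \to Q$ and $Q \to \Lambda^{\mu}$ with torsion cokernels. The ideal $\mf a_n$ contains the $rp^n$th power of the maximal ideal. Hence a finitely generated torsion module $Q'$ satisfies $\dim_k Q'/\mf a_n Q' = O(p^{(r-1)n})$, and the estimate follows. For $r=1$ we use the structure theorem for modules over $k[[T]]$.
\end{proof}

We will also use a second description of $a(X_n)$. By Lemma~\ref{lem:free}, the module $N_{\infty} := \varprojlim N(X_n)$ is free of rank $d$ over $\Lambda$, and $N_{\infty}/\mf a_n N_{\infty} = N(X_n)$. Let $\sigma$ be the continuous automorphism of $\Lambda$ that acts as Frobenius on $k$ and fixes the $T_i$. In a basis of $N_{\infty}$ we have $F(x) = \Phi \cdot \sigma(x)$ for a $d \times d$ matrix $\Phi$ over $\Lambda$, and
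\begin{equation} \label{eqn:a_by_matrix}
	a(X_n) = \dim_k \Lambda^d/(\Phi \Lambda^d + \mf a_n \Lambda^d).
\end{equation}
Suppose that $r = 1$. Comparison with Proposition~\ref{prop:iwasawa_module} shows that $\mu = 0$ if and only if $\det \Phi \neq 0$, and that in this case $\nu = \ord_T \det \Phi$.

\section{Newton slopes} \label{sec:slopes}
In this section $r = 1$. Fix $n \ge 1$ and abbreviate $e := e_n$, $W := W(k)$. The ring $O := W[\zeta_{p^n}]$ is a quotient of $W[G_n]$. It is a discrete valuation ring with uniformizer $T = \zeta_{p^n} - 1$, and $O/pO = k[T]/(T^e)$. We write $v$ for its valuation, so that $v(T) = 1$ and $v(p) = e$. We extend the Frobenius $\sigma$ of $W$ to $O$ by $\sigma(T) = T$.

A free $O$-module of rank $m$ with an injective $\sigma$-linear endomorphism $F$ has $m$ slopes with respect to $v$, and their sum is $v(\det F)$. Dividing them by $e$ and repeating each of them $e$ times gives its slopes as a crystal over $W$. If $\beta, F\beta, \ldots, F^{m-1}\beta$ is a basis and $F^m \beta = \sum_i c_i F^{i-1} \beta$, then the slopes with respect to $v$ are the valuations of the roots of $Z^m - \sum_i c_i Z^{i-1}$ (cf. \cite[\S 14.5]{Kedlaya}).

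Let $M_n$ be the direct summand of $H^1_{\mathrm{crys}}(X_n/W)$ with slopes in $(0,1)$. The Hodge filtration gives an exact sequence
\[
	0 \to N(X_n)^{\vee} \to M_n/pM_n \to N(X_n) \to 0
\]
of $k[G_n]$-modules. The surjection commutes with $F$, and its kernel is killed by $F$. By Lemma~\ref{lem:free}, $M_n$ is free of rank $2d$ over $W[G_n]$. Put $M := M_n \otimes_{W[G_n]} O$. Then $M[1/p]$ is the part of the isocrystal of $P_n$ with slopes in $(0,1)$. In a basis adapted to the above sequence, the matrix of $F$ on $M$ has the block form
\begin{equation} \label{eqn:block}
	\begin{pmatrix} \Phi_0 & p\Phi_1 \\ \Phi_2 & p\Phi_3 \end{pmatrix}, \qquad \textrm{where } \Phi_0 = \Phi \textrm{ over } k[T]/(T^e).
\end{equation}

\begin{Lemma} \label{lem:small_slopes}
	Suppose that $\mu = 0$ and $e > 2\nu$. Then there is a $d \times d$ matrix $\Phi'$ over $O$, equal to $\Phi$ over $k[T]/(T^{e-\nu})$, such that the slopes of $x \mapsto \Phi' \sigma(x)$ with respect to $v$ are $e\lambda_{n,1}, \ldots, e\lambda_{n,d}$.
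\end{Lemma}
\begin{proof}
	Let $\mc Z$ be the set of $d \times d$ matrices with entries in $T^{e - \nu} O$. For $Z \in \mc Z$ put $\Phi_Z := \Phi_0 + Z \Phi_2$. Since $e - \nu > \nu$, we have $v(\det \Phi_Z) = \nu$, and the entries of $\Phi_Z^{-1}$ have valuation at least $-\nu$. Hence
	\[
		Z \mapsto \sigma^{-1} \left( p \, \Phi_Z^{-1} (\Phi_1 + Z \Phi_3) \right)
	\]
	maps $\mc Z$ to itself. The identity $\Phi_Z^{-1} - \Phi_{Z'}^{-1} = \Phi_Z^{-1} (Z' - Z) \Phi_2 \Phi_{Z'}^{-1}$ shows that this map raises the valuation of differences by at least $e - 2\nu > 0$. So it has a fixed point $Z$.

	Put $\Phi' := \Phi_Z$. The fixed point equation says that the surjection $M \to O^d$, $(x, y) \mapsto x + Zy$, intertwines $F$ with $\Phi' \sigma$. The slopes of $\Phi'\sigma$ are non-negative with sum $\nu < e/2$. They account for $d$ of the $2d$ slopes of $M$, which are symmetric about $e/2$. Thus they are the $d$ smallest ones.
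\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
	The formulas for $a(X_n)$ are contained in Proposition~\ref{prop:iwasawa_module}. Part~(1) follows from Lemma~\ref{lem:small_slopes}, since $v(\det \Phi') = \nu$.

	Suppose that $\mu > 0$. Then $p$ divides $\det \Phi_0$. By~\eqref{eqn:block}, the matrix of $F^2$ is congruent modulo $p$ to
	\[
		\begin{pmatrix} \Phi_0 \, \sigma(\Phi_0) & 0 \\ \Phi_2 \, \sigma(\Phi_0) & 0 \end{pmatrix}.
	\]
	Each $d \times d$ minor of this matrix is a multiple of $\sigma(\det \Phi_0)$. Hence $F^2$ is divisible by $p$ on $\bigwedge^d_O M$. The least slope of $\bigwedge_O^d M$ with respect to $v$ is $e(\lambda_{n,1} + \ldots + \lambda_{n,d})$, so this number is at least $e/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FW}]
	An envelope contains $\bmu_p$, so it has positive $p$-rank. Conversely, an abelian subvariety of positive $p$-rank contains a copy of $\bmu_{p^{\infty}}$, and hence the envelope of some $\ZZ_p$-tower. Thus (c) holds if and only if $\mu = 0$ for all $\ZZ_p$-towers. By Theorem~\ref{thm:mu}, this is equivalent to (b) and follows from (a).

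	Assume that $\mu = 0$ for all $\ZZ_p$-towers. Given a surjection $\chi : \pi_1(X) \to \ZZ_p$, choose $n$ with $a(X_n) = a(X_{n+1})$. Let $\chi' \equiv \chi \pmod{p^{n+1}}$, and let $Q'$ be the module attached to $\chi'$ in Proposition~\ref{prop:iwasawa_module}. Then $T^{p^n} Q' = T^{p^{n+1}} Q'$, so $T^{p^n} Q' = 0$ by Nakayama's lemma. Hence all $a$-numbers in the tower of $\chi'$ are at most $a(X_n)$. The set of surjections $\chi$ is compact, so we obtain one bound for all towers. Every connected \'etale cyclic $p$-cover lies in a tower, as the maximal pro-$p$ quotient of $\pi_1(X)$ is free. This proves (a).

	If $J$ is simple, then (c) holds by Raynaud's theorem.
\end{proof}

\section{Covers of general curves} \label{sec:general}
In this section we prove Theorems~\ref{thm:general} and~\ref{thm:nonabelian}. Fix an irreducible component $S$ of $\mc M_g^f$. We use two facts about the $p$-rank strata.
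\begin{itemize}
	\item For $g \ge 2$ and $0 \le f \le g$, every component of $\mc M_g^f$ has dimension $2g - 3 + f$ (cf. \cite[Theorem~2.3]{FvdG}).
	\item For $1 \le f \le g-1$, there is a component $S'$ of $\mc M_{g-1}^{f-1}$ such that the closure of $S$ in $\overline{\mc M}_g$ contains every curve obtained from a member of $S'$ by identifying two distinct points (cf. \cite[\S 3]{AP}). If $g = 2$, then $S'$ stands for a single supersingular elliptic curve.
\end{itemize}
We also need the following statement, whose proof is postponed to Section~\ref{sec:rank_zero}. For $d \le 3$ it can be found in~\cite{Pries}.

\begin{Proposition} \label{prop:a_number_one}
	For $d \ge 2$, the general member of every irreducible component of $\mc M_d^0$ has $a$-number one.
\end{Proposition}

Apply the second fact $f$ times and then Proposition~\ref{prop:a_number_one}. We obtain a smooth curve $C$ of genus $d$, $p$-rank $0$ and $a$-number $1$, such that the closure of $S$ contains
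\[
	\Gamma := C/(P_1 \sim Q_1, \ldots, P_f \sim Q_f)
\]
for any distinct points $P_j, Q_j \in C(k)$.

Since $F$ is nilpotent on $H^1(C, \mc O_C)$ with one-dimensional kernel, this space has a basis $\beta, F\beta, \ldots, F^{d-1}\beta$. Let $\eta_1, \ldots, \eta_d \in H^0(C, \Omega_C)$ be the dual basis and put $s := s_{F^{d-1}\beta}$. The form $\eta_1$ annihilates $\im F$, so it is a non-zero multiple of $s$. In particular $\eta_2/s$ is non-constant if $d \ge 2$. We choose the points so that $s$ vanishes at none of them and so that, if $d \ge 2$, the function $\eta_2/s$ separates $P_j$ from $Q_j$ for each $j$.

Fix local parameters at these points, use them to evaluate forms, and put
\[
	u_{ij} := s(P_j) \, \eta_i(Q_j), \qquad w_{ij} := s(Q_j) \, \eta_i(P_j).
\]
By our choices:
\begin{equation} \label{eqn:uw}
	u_{1j} = w_{1j} \neq 0, \qquad u_{2j} \neq w_{2j} \quad (\textrm{if } d \ge 2).
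\end{equation}

Let $G$ be a finite $p$-group. The curve $C$ has no nontrivial \'etale $p$-group covers. Hence a connected \'etale $G$-cover $\pi : Y \to \Gamma$ is given by generators $\gamma_1, \ldots, \gamma_f$ of $G$. It consists of copies $C_h$ of $C$, indexed by $h \in G$, with $P_j \in C_h$ glued to $Q_j \in C_{h\gamma_j}$. Thus the maximal pro-$p$ quotient of $\pi_1(\Gamma)$ is free of rank $f$, and
\[
	N(Y) = \bigoplus_{h \in G} H^1(C_h, \mc O_{C_h}).
\]

Let $\ms X \to \Spec R^u$ be the universal deformation of $\Gamma$ in characteristic $p$. The ring $R^u$ is a power series ring over $k$ with cotangent space $H^0(\Gamma, \Omega_{\Gamma} \otimes \omega_{\Gamma})$. The cover $\pi$ extends uniquely to an \'etale cover $\ms Y \to \ms X$. By proper base change, $H^1(\ms Y, \FF_p) \otimes R^u$ is a direct summand of the free module $H^1(\ms Y, \mc O_{\ms Y})$. It is spanned by vectors fixed by $F$. Denote the quotient by $N(\ms Y)$.

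Regard $\beta \in H^1(C_1, \mc O_{C_1})$ as an element of the nilpotent part of $H^1(Y, \mc O_Y)$, and lift it to $\tilde\beta \in H^1(\ms Y, \mc O_{\ms Y})$. By Nakayama's lemma, $\tilde\beta, \ldots, F^{d-1}\tilde\beta$ is a basis of $N(\ms Y)$ over $R^u[G]$. So in $N(\ms Y)$ we may write
\begin{equation} \label{eqn:cyclic}
	F^d \tilde\beta = \sum_{i=1}^d c_i^G \cdot F^{i-1} \tilde\beta, \qquad c_i^G = \sum_{h \in G} c_{i,h} \, h \in R^u[G],
\end{equation}
where all the $c_{i,h}$ lie in the maximal ideal. Taking traces, we see that the images of the $c_i^G$ under a surjection $G \to G'$ can serve as the $c_i^{G'}$.

\begin{Proposition} \label{prop:laplacian}
	The locus of $p$-rank $f$ in $\Spec R^u$, with its reduced structure, is the spectrum of a regular local ring $(R, \mf m)$. Its generic point maps to the generic point of $S$. There are $t_1, \ldots, t_f \in \mf m$, linearly independent modulo $\mf m^2$, with the following property. For every cover as above, the image of $c_i^G$ in $R[G]$ lies in the augmentation ideal and satisfies
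	\[
		c_i^G \equiv \sum_{j=1}^f t_j \left( u_{ij} (\gamma_j - 1) + w_{ij} (\gamma_j^{-1} - 1) \right) \pmod{\mf m^2 R[G]}.
	\]
\end{Proposition}
\begin{proof}
	\textbf{Step I: the linear terms.} Put $\alpha := F^{d-1}\beta \in H^1(Y, \mc O_Y)$, so that $F\alpha = 0$. The locally exact K\"ahler differential $s_{\alpha}$ pulls back to $s$ on $C_1$ and to $0$ on the other $C_h$. Let $\eta_{i,h} \in H^0(Y, \omega_Y)$ be equal to $\eta_i$ on $C_h$ and to $0$ elsewhere. These sections form the basis of $N(Y)^{\vee}$ dual to $(h F^{i-1}\beta)$.

	Let $\kappa$ be a tangent vector of $\Spec R^u$. Applying Lemma~\ref{lem:variation} to the lift $F^{d-1}\tilde\beta$ of $\alpha$, we find that the derivative of $c_{i,h}$ along $\kappa$ is $\langle \pi^* \kappa, s_{\alpha} \otimes \eta_{i,h} \rangle$. In other words, the class of $c_{i,h}$ in the cotangent space is
	\begin{equation} \label{eqn:linear_term}
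		\tr_{Y/\Gamma}(s_{\alpha} \otimes \eta_{i,h}) \in H^0(\Gamma, \Omega_{\Gamma} \otimes \omega_{\Gamma}).
	\end{equation}

	\noindent \textbf{Step II: the ring $R$.} Take $G$ trivial and write $c_i := c_i^G$. A fibre of $\ms X$ has $p$-rank $f$ if and only if $F$ is nilpotent on the corresponding fibre of $N(\ms X)$. This happens exactly when $c_1, \ldots, c_d$ vanish. By~\eqref{eqn:linear_term}, the class of $c_i$ equals $s \eta_i$ away from the nodes. Hence these classes are linearly independent, even modulo the sections supported at the nodes.

	It follows that $R := R^u/(c_1, \ldots, c_d)$ is regular of dimension $3g - 3 - d = \dim S$. Since $\Gamma$ lies in the closure of $S$, the generic point of $\Spec R$ maps to the generic point of $S$.

	The completed local ring of $\Gamma$ at the $j$th node is $k[[x,y]]/(xy)$, where $x$ and $y$ are the chosen parameters at $P_j$ and $Q_j$. There $\omega_{\Gamma}$ is generated by $\omega_0 = dx/x = -dy/y$. The element $x \, dy = -y \, dx$ is non-zero and is killed by $x$ and by $y$. So $\tau_j := x \, dy \otimes \omega_0$ is a global section of $\Omega_{\Gamma} \otimes \omega_{\Gamma}$ supported at this node. Choose $t_j \in \mf m$ with class $\tau_j$. By the independence noted above, $t_1, \ldots, t_f$ are linearly independent modulo $\mf m^2$.\\

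	\noindent \textbf{Step III: the contribution of a node.} Near a node of $Y$, a locally exact K\"ahler differential has the form $a(x)\,dx + b(y)\,dy$. A section of $\omega_Y$ that equals $a^*(x)\,dx$ and $b^*(y)\,dy$ on the two branches is $(x a^* - y b^*)\,\omega_0$. Their product is
	\[
		(x a a^* \, dx - y b b^* \, dy) \otimes \omega_0 + \big( a(0) b^*(0) + b(0) a^*(0) \big) \, x\,dy \otimes \omega_0.
	\]
	Let $h \neq 1$. Then $s_{\alpha} \otimes \eta_{i,h}$ is supported on the nodes joining $C_1$ to $C_h$. Such a node identifies $P_j \in C_1$ with $Q_j \in C_h$, where $h = \gamma_j$, or $Q_j \in C_1$ with $P_j \in C_h$, where $h = \gamma_j^{-1}$. Hence by~\eqref{eqn:linear_term}:
	\[
		c_{i,h} \equiv \sum_{j :\, \gamma_j = h} u_{ij} t_j + \sum_{j :\, \gamma_j^{-1} = h} w_{ij} t_j \pmod{\mf m^2}.
	\]
	Finally, $F^d = 0$ on $N(\ms X) \otimes R$. Applying the trace to~\eqref{eqn:cyclic} therefore gives $\sum_h c_{i,h} = 0$ in $R$. This determines $c_{i,1}$ and yields the formula.
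\end{proof}

Let $K$ be an algebraic closure of the fraction field of $R$. Then $\ms X_K$ is a base change of the geometric generic curve of $S$. The specialization map from the maximal pro-$p$ quotient of $\pi_1(\ms X_K)$ to that of $\pi_1(\Gamma)$ is surjective (cf. \cite[Expos\'e~X]{SGA1}). Both groups are free of rank $f$, so it is bijective. Thus every connected \'etale $p$-group cover of $\ms X_K$ is of the form $\ms Y_K$.

By~\eqref{eqn:a_number} and~\eqref{eqn:cyclic}:
\begin{equation} \label{eqn:a_generic}
	a(\ms Y_K) = \dim_K K[G]/K[G] c_1^G.
\end{equation}
In particular $a(\ms X_K) = 1$. By~\eqref{eqn:uw} and Proposition~\ref{prop:laplacian}:
\begin{equation} \label{eqn:c1}
	c_1^G \equiv \sum_{j=1}^f u_{1j} t_j \, \gamma_j^{-1} (\gamma_j - 1)^2 \pmod{\mf m^2 R[G]}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nonabelian}]
	We may work over $K$. Fix $j$, and choose a local homomorphism $R \to k[[t]]$ that sends $u_{1j} t_j$ to $t$ and the other $t_l$ to $0$. By~\eqref{eqn:c1}, the image of $c_1^G$ is $t$ times an element congruent to $\gamma_j^{-1}(\gamma_j - 1)^2$ modulo $t$. Ranks can only drop under specialization, so~\eqref{eqn:a_generic} gives
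	\[
		a(\ms Y_K) \le \dim_k k[G]/k[G](\gamma_j - 1)^2 \le 2 \cdot \# G/\ord(\gamma_j).
	\]
	Some $\gamma_j$ has order at least $m(G)$, which proves the first claim. In a tower, the $\gamma_j$ are the images of $f$ fixed topological generators of its group. If the group is nontrivial and torsion-free, one of these has infinite order. The second claim follows.
\end{proof}

\begin{Lemma} \label{lem:low_order_terms}
	Let $G = (\ZZ/p^2)^r$, and view $c_i^G$ as an element of $K[T_1, \ldots, T_r]/(T_1^{p^2}, \ldots, T_r^{p^2})$. Then:
	\begin{enumerate}[(i)]
		\item no $c_i^G$ has a constant term, and $c_1^G$ has no linear term,
		\item the quadratic part of $c_1^G$ is non-zero, and it is non-degenerate if $p$ is odd,
		\item if $d \ge 2$, the linear part of $c_2^G$ is non-zero.
	\end{enumerate}
\end{Lemma}
\begin{proof}
	The constant terms vanish by Proposition~\ref{prop:laplacian}. The linear part of $c_1^G$ lies in $K \otimes_{\ZZ} G$. By Lemma~\ref{lem:at_least_two} and~\eqref{eqn:a_generic}, it is killed by every surjection $G \to \ZZ/p$. Hence it is zero.

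	Let $\ell_j$ be the linear part of $\gamma_j - 1$. The $\ell_j$ span the space of linear forms, as the $\gamma_j$ generate $G$. By~\eqref{eqn:c1}, the quadratic part of $c_1^G$ is congruent to $\sum_j u_{1j} t_j \ell_j^2$ modulo $\mf m^2$, so it is non-zero. For odd $p$, the Cauchy--Binet formula shows that its discriminant is congruent modulo $\mf m^{r+1}$ to
	\[
		\sum_{j_1 < \ldots < j_r} \det(\ell_{j_1}, \ldots, \ell_{j_r})^2 \prod_{l=1}^r u_{1 j_l} t_{j_l}.
	\]
	This is non-zero in $\mf m^r/\mf m^{r+1}$, since $R$ is regular.

	The linear part of $c_2^G$ is congruent to $\sum_j (u_{2j} - w_{2j}) t_j \ell_j$ modulo $\mf m^2$. It is non-zero by~\eqref{eqn:uw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
	Take for $\ms Y_K$ the maximal \'etale abelian cover of exponent $p^2$. It has finitely many quotients with group of the form $(\ZZ/p^2)^r$. These covers, their bases and the relations~\eqref{eqn:cyclic} are defined over a finitely generated $k$-subalgebra of $K$, whose spectrum dominates $S$. After localizing, we may assume that all closed fibres are smooth and connected, lie over curves of $p$-rank $f$ and satisfy the conclusions of Lemma~\ref{lem:low_order_terms}. The image of this spectrum contains a dense open subset of $S$. Let $X$ belong to this subset.

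	Consider an \'etale $\ZZ_p^r$-tower over $X$. The cover $X_2$ is one of the above quotients. Lift the distinguished vector of $N(X_2)$ to $\beta_{\infty} \in N_{\infty}$. By Nakayama's lemma, $\beta_{\infty}, \ldots, F^{d-1}\beta_{\infty}$ is a basis of $N_{\infty}$. Write $F^d \beta_{\infty} = \sum_i c_i F^{i-1} \beta_{\infty}$ with $c_i \in \Lambda$. The series $c_i$ satisfy (i)--(iii) of Lemma~\ref{lem:low_order_terms}, and by~\eqref{eqn:a_by_matrix}:
	\[
		a(X_n) = \dim_k \Lambda/(c_1 \Lambda + \mf a_n).
	\]
	If $r = 1$, then $\ord_T c_1 = 2$, which proves (1). If $p$ is odd, the formal Morse lemma gives a $k$-automorphism of $\Lambda$ taking $c_1$ to $T_1^2 + \ldots + T_r^2$. It preserves $\mf a_n$, since this ideal is generated by the $p^n$th powers of all elements of the maximal ideal. This proves (3).

	For (2), let $r = 1$ and $e_n > 4$. We have $\mu = 0$ and $\nu = 2$, so Lemma~\ref{lem:small_slopes} applies and gives a matrix $\Phi'$ equal to $\Phi$ modulo $T^3$. Hence the first basis vector is cyclic for $\Phi' \sigma$, with coefficients $c_i' \in O$ equal to $c_i$ modulo $T^3$. Thus $v(c_1') = 2$ and $v(c_i') \ge 1$ for all $i$, and $v(c_2') = 1$ if $d \ge 2$.

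	For $d = 1$ the only slope with respect to $v$ is $2$. For $d \ge 2$ the polynomial $Z^d - \sum_i c_i' Z^{i-1}$ has $d-1$ roots of valuation $1/(d-1)$ and one root of valuation $1$. Dividing by $e_n$ gives (2).
\end{proof}

\section{Curves of $p$-rank zero} \label{sec:rank_zero}
It remains to prove Proposition~\ref{prop:a_number_one}. Fix a component of $\mc M_d^0$, where $d \ge 2$. Passing to an \'etale chart of $\mc M_d$, we find a smooth affine variety $U$ of dimension $2d - 3$ and a family $\ms C \to U$ that dominates this component and has injective Kodaira--Spencer maps. For a closed point $x \in U$ with fibre $C$, we regard the tangent space $T_x U$ as a subspace of $H^1(C, T_C)$.

Frobenius is nilpotent on $H^1(\ms C, \mc O_{\ms C})$, because $F^d$ vanishes on all closed fibres and $U$ is reduced. After shrinking $U$, we may therefore choose a nowhere vanishing class $\boldsymbol{\alpha} \in H^1(\ms C, \mc O_{\ms C})$ with $F \boldsymbol{\alpha} = 0$. Put $\mathbf s := s_{\boldsymbol{\alpha}} \in H^0(\ms C, \Omega_{\ms C/U})$. We write $\alpha$ and $s$ for the restrictions of $\boldsymbol\alpha$ and $\mathbf s$ to $C$. Note that $s \neq 0$.

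\begin{Lemma} \label{lem:tangent_space}
	The space $T_x U$ is the kernel of the map $H^1(C, T_C) \to H^1(C, \mc O_C)$, $\kappa \mapsto \kappa \cup s$. Its annihilator in $H^0(C, \Omega_C^{\otimes 2})$ is $s \cdot H^0(C, \Omega_C)$.
\end{Lemma}
\begin{proof}
	By Lemma~\ref{lem:variation}, $T_x U$ lies in the kernel. The map is dual to multiplication by $s$, which is injective. So the kernel has dimension $(3d - 3) - d = \dim U$, and both claims follow.
\end{proof}

Put $\rho := 1$ if $p$ is odd and $\rho := 2$ if $p = 2$. In characteristic $2$, the derivative of a power series in $z$ involves only even powers of $z$. Hence, for every $p$, each zero of a locally exact form has order at least $\rho$.

\begin{Lemma} \label{lem:simple_zeros}
	For general $x \in U$, all zeros of $s$ have order exactly $\rho$.
\end{Lemma}
\begin{proof}
	Let $Z \subset \ms C$ be the zero locus of the relative $\rho$-jet of $\mathbf s$. It consists of the points at which $s$ vanishes to order greater than $\rho$. We show that $Z$ has codimension at least two, so that it cannot dominate $U$.

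	Let $P \in Z$ be a closed point lying on the fibre $C$ over $x$. We use Schiffer variations at $P$. Choose an affine neighbourhood $V \subset C$ of $P$ that contains no other zero of $s$, and put $V' := C \setminus \{P\}$. For $\varphi \in \mc O_C(V)$, the quotient $\varphi/s$ is a vector field on $V \cap V'$. Let $C_{\varepsilon}$ be obtained by gluing the trivial deformations $V[\varepsilon]$ and $V'[\varepsilon]$, so that a function $u$ on $V'$ corresponds to $u + \varepsilon \varphi \, du/s$ in the chart $V[\varepsilon]$.

	Represent $\alpha$ by a function $\alpha_0$ on $V \cap V'$. Write $\alpha_0^p = u' - u$ with $u \in \mc O_C(V)$ and $u' \in \mc O_C(V')$, so that $du = du' = s$. In the chart $V[\varepsilon]$, the function $u'$ becomes $u' + \varepsilon \varphi$, and the $p$th power of any lift of $\alpha_0$ is
	\[
		\alpha_0^p = (u' + \varepsilon \varphi) - (u + \varepsilon \varphi).
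	\]
	Hence every lift $\tilde\alpha$ of $\alpha$ to $C_{\varepsilon}$ satisfies $F\tilde\alpha = 0$, and
	\begin{equation} \label{eqn:schiffer}
		s_{\tilde\alpha} = s + \varepsilon \, d\varphi \qquad \textrm{on } V[\varepsilon].
	\end{equation}
	By Lemmas~\ref{lem:variation} and~\ref{lem:tangent_space}, $C_{\varepsilon}$ is the pullback of $\ms C$ along a tangent vector of $U$ at $x$. The pullback of $\mathbf s$ is then given by~\eqref{eqn:schiffer}.

	The constant section of $V[\varepsilon]$ through $P$ defines a tangent vector of $\ms C$ at $P$. By~\eqref{eqn:schiffer}, the derivative of the $\rho$-jet of $\mathbf s$ along this vector is the $\rho$-jet of $d\varphi$ at $P$. Take $\varphi = z$ and $\varphi = z^{\rho+1}$, where $z \in \mc O_C(V)$ is a local parameter at $P$. We get the jets $dz$ and $(\rho+1) z^{\rho} \, dz$, which are linearly independent because $p \nmid \rho + 1$. So the tangent space of $Z$ at $P$ has codimension at least two.
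\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:a_number_one}]
	Shrink $U$ so that Lemma~\ref{lem:simple_zeros} applies at every closed point and the linearization of $F$ on $H^1(\ms C, \mc O_{\ms C})$ has locally free cokernel. The kernel of this linearization is then a direct summand and commutes with base change.

	Let $\alpha' \in H^1(C, \mc O_C)$ satisfy $F\alpha' = 0$, and put $s' := s_{\alpha'}$. Let $\kappa \in T_x U$, and let $\tilde\alpha'$ lift $\alpha'$ to the corresponding deformation. Since the kernel commutes with base change, there is $\alpha'' \in H^1(C, \mc O_C)$ with $F\tilde\alpha' + \varepsilon F\alpha'' = 0$. By Lemma~\ref{lem:variation}, this means that $\kappa \cup s' \in \im F$. As $s'$ annihilates $\im F$, we obtain
	\[
		\langle \kappa, s'^{\,2} \rangle = \langle \kappa \cup s', s' \rangle = 0 \qquad \textrm{for all } \kappa \in T_x U.
	\]
	By Lemma~\ref{lem:tangent_space}, $s'^{\,2} \in s \cdot H^0(C, \Omega_C)$. Thus $s'$ vanishes at every zero of $s$. Being locally exact, it does so to order at least $\rho$. By Lemma~\ref{lem:simple_zeros}, the function $s'/s$ has no poles, so it is constant. Therefore $\ker F$ is spanned by $\alpha$, and $a(C) = 1$.
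\end{proof}

\end{document}
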